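# Ground state of a trapped Bose gas with inverse-cube and van der Waals interactions: the many-body phase diagram

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $N$ bosons in a harmonic trap of length $L$, interacting through a hard core and the potential $C_3r^{-3}-C_6r^{-6}$. The stability of this gas was previously discussed with a Gaussian ansatz. We treat the $N$-body Schrödinger operator rigorously and find a concave critical curve $C_6^*(C_3)$. For $C_3>0$, $C_6<C_6^*$ and $N=O(L/\ln L)$, the ground state is completely condensed. Although the scattering length is infinite, the energy and the condensate are given, up to a negative power of $L$, by a Hartree functional with kernel $C_3(r^2+d^2)^{-3/2}$. The length $d$ is fixed by two-body scattering. For $C_6>C_6^*$ the atoms bind and the condensate fraction tends to zero. For $C_3<0$ it also tends to zero, and the energy is asymptotic to $N\ln N$ times an explicit constant determined by close packing.

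PACS numbers: 03.75.Hh, 05.30.Jp, 67.85.Bc

## 1 Introduction

Since Bose-Einstein condensation (BEC) was achieved in alkali vapors [1], trapped gases have mostly been described by the Gross-Pitaevskii (GP) functional, in which the interaction enters only through the scattering length. For a potential with an isotropic $r^{-3}$ tail this length is infinite [2], and the first-order energy diverges logarithmically with the size of the system (see, e.g., [3]).

Hiramoto [4] considered trapped bosons with a hard core and the interaction $C_3r^{-3}-C_6r^{-6}$. Using a Gaussian product state, he obtained a critical curve on which the local minimum of the energy as a function of the width disappears. He concluded that the $r^{-3}$ term governs stability, and that the gas can be stable for either sign of $C_3$. Such a calculation neglects pair correlations and gives no lower bound on the energy.

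On the rigorous side, the GP energy and complete BEC were established in [5, 6] for nonnegative potentials decaying faster than $r^{-3}$; see also [7]. Recent work gives the excitation spectrum for nonnegative integrable potentials of infinite range [8], and BEC in the thermodynamic limit has been announced for pure hard spheres [9]. Lieb and Yngvason [10] conjectured that attraction is harmless if the scattering length is positive and no number of particles can bind. Lower bounds in this direction are known for finite-range potentials with a shallow or narrow negative part [11, 12]. Triay [13] treated $r^{-3}$ tails with zero angular average, in a scaling softer than the GP one. None of these results applies to the model of [4].

Here we determine the ground state phases of that model for all $C_3\ne0$ and $C_6\geq 0$ off one critical curve. In the condensed phase we allow both a non-integrable tail and any attraction below the many-body binding threshold. The error is a power of $L$, so the result is accurate to every order in the natural small parameter $1/\ln L$.

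The main step of the proof removes all close triples of particles at once, using a cutoff built from a positive harmonic function on configuration space. Hardy inequalities from such functions are classical (see [14] for many-particle versions), and the choice of cutoff follows ideas of Agmon and of Vugalter and Zhislin (see [15]). The separation of isolated pairs from larger clusters also appears in [12]. We further use Dyson's idea of trading kinetic energy for a softer potential [16], and Onsager's inequality [17].

Section 2 derives the effective Hamiltonian for a general potential with a repulsive inverse-cube tail. Section 3 gives the critical curve and the phase diagram, and Section 4 contains the conclusions.

## 2 The Effective Hamiltonian for the Inverse-Cube Interaction

We put $\hbar=2m=1$ and take the diameter of the hard core as the unit of length. Let $r_{ij}=|x_i-x_j|$ and $\Omega_N=\{r_{ij}>1\text{ for all }i<j\}\subset\mathbb R^{3N}$. With Dirichlet conditions on $\Omega_N$, the Hamiltonian is

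$$H_N=T+V+L^{-4}\sum_i|x_i|^2,\qquad T=-\sum_i\Delta_i,\qquad V=\sum_{i<j}v(r_{ij}).\tag{1}$$

Its bosonic ground state energy is $E_N$. As usual, the infimum of the energy is the same with or without Bose symmetry [7]. We write $Y=\sum_{i<j}r_{ij}^{-3}$ and $\delta_i=\min_{j\ne i}r_{ij}$. The ball of radius $r$ about the origin is $B_r$.

In this section $v$ is continuous on $[1,\infty)$, and we assume

$$v(r)=C_3r^{-3}+O(r^{-4}),\qquad C_3>0,\tag{2}$$

$$T+V\ge\eta\,(T+C_3Y)\quad\text{for all }N,\text{ with some }\eta\in(0,1].\tag{3}$$

We show in Section 3 that, for the potential of [4], (3) holds everywhere below the binding threshold. We fix $G>0$ and consider large $L$ with

$$1\le N\le GL/\ln L.\tag{4}$$

The positive constants $c,C$ depend only on $v,\eta,G$.

Let $d>0$ be the length defined in Lemma 1 below. We set

$$W(x)=\frac{C_3}{(|x|^2+d^2)^{3/2}},\qquad \hat W(p)=4\pi C_3K_0(d|p|)>0,$$

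where $K_0$ is the modified Bessel function, and

$$\mathcal E[\psi]=\int\Big(|\nabla\psi|^2+L^{-4}|x|^2|\psi|^2+\frac N2\,|\psi|^2\,(W*|\psi|^2)\Big).$$

This functional is confining and strictly convex in the density. It therefore has a unique positive normalized minimizer $\varphi$, with energy $e$. Let $Q=1-|\varphi\rangle\langle\varphi|$, and let $\mathcal N_+=\sum_iQ_i$ count the particles outside $\varphi$.

**Theorem 1.** *Assume (2)–(4), and put $\beta=\sqrt{\eta/2}/\pi$ and $\sigma=\min\{1/70,\beta/5\}$. For $L$ large enough,*

$$E_N\le Ne+CNL^{-2-\sigma},\tag{5}$$

$$H_N\ge Ne+cL^{-2}\mathcal N_+-CNL^{-2-\sigma}.\tag{6}$$

*In particular $|E_N/N-e|\le CL^{-2-\sigma}$, and every ground state satisfies $\langle\mathcal N_+\rangle/N\le CL^{-\sigma}$.*

### 2.1 Two-Body Scattering

Fix a smooth function $0\le\chi\le1$ which equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$.

**Lemma 1.** *The solution of $2u''=vu$, $u(1)=0$, can be normalized so that $u>0$ on $(1,\infty)$ and, for a unique $d>0$,*

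$$u(r)=r-\frac{C_3}2\ln\frac{2r}d+O\Big(\frac{\ln r}r\Big),\qquad u'(r)=1-\frac{C_3}{2r}+O\Big(\frac{\ln r}{r^2}\Big).\tag{7}$$

*Proof.* Take $N=2$ in (3) and spread out the center of mass. This gives

$$\int(2y'^2+vy^2)\,dr\ge2\eta\int y'^2\,dr$$

for compactly supported $y\in H_0^1(1,\infty)$. Choose $u'(1)>0$. If $u$ had a zero $r_1>1$, then $y=u1_{[1,r_1]}$ would make the left side vanish, which is impossible. If $u$ were bounded, then for $y=u\chi(r/n)$ the left side would be $2n^{-2}\int u^2\chi'(r/n)^2\to0$, which is also impossible.

Thus $u$ is positive and unbounded. It is convex for large $r$, so eventually $u'$ is positive and increasing, and $u\le Cru'$. Then $(\ln u')'\le Cr^{-2}$, and we may normalize $u'(\infty)=1$. Integrating $u''=O(r^{-2})$ twice gives $u=r+O(\ln r)$. Hence $u''=C_3/(2r^2)+O(r^{-3}\ln r)$, and two more integrations give (7). ∎

The choice of $W$ is explained by the identity

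$$8\pi(ru'-u)=\int_{B_r}W+O\Big(\frac{\ln r}{r}\Big).\tag{8}$$

Indeed, both sides equal $4\pi C_3(\ln(2r/d)-1)$ up to this error.

Let $\ell=L^{1/5}/2$. For $r=|x|>1$ define

$$f=1+\chi(r/\ell)\Big(\frac ur-1\Big),\qquad\tilde v=v-\frac{2\Delta f}f,\qquad v_f=2|\nabla f|^2+vf^2,$$

and set all three functions to zero for $r\le1$. Then $\tilde v=0$ for $r<\ell/2$, while $f=1$ and $\tilde v=v_f=v$ for $r\ge\ell$. By (7), on the shell $\ell/2\le r\le\ell$ we have

$$|f-1|\le C\ell^{-1}\ln L,\qquad|\Delta f|+|\tilde v|\le C\ell^{-3}\ln L.$$

Also, $f$ is bounded, $f\le1$ outside a ball independent of $L$, and

$$\int|\nabla f|\le C\ell\ln L,\qquad\int_{B_\ell}|v_f|\le C\ln L.$$

We shall need

$$\int_{B_\ell}(\tilde v-W)=O(\ell^{-1}\ln^2L),\qquad\int_{B_\ell}(v_f-W)=O(\ell^{-1}\ln^2L).\tag{9}$$

On the shell we may replace $\tilde v$ by $W-2\Delta f$ within this error. The integral of $-2\Delta f$ over the shell is $8\pi(ru'-u)$ at $r=\ell/2$, so (8) gives the first estimate. The second follows because integration by parts gives $\int_{B_\ell}v_f=\int_{B_\ell}f^2\tilde v$.

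### 2.2 Mean Field Theory

Define

$$U=NW*\varphi^2,\qquad\mu=e+\frac12\int U\varphi^2,\qquad h=-\Delta+L^{-4}|x|^2+U-\mu.$$

Then $h\varphi=0$, and $h\ge0$ since $\varphi>0$.

**Lemma 2.** *We have $\mu+\|U\|_\infty\le CL^{-2}$, $\varphi^2\le CL^{-3}$ and $h\ge cL^{-2}Q$. Moreover,*

$$L^3|\varphi^2(x)-\varphi^2(y)|+L^2|U(x)-U(y)|\le C(|x-y|/L)^{1/2}.$$

*Proof.* Measure lengths in units of $L$ and energies in units of $L^{-2}$. Then $NW$ becomes $C_3NL^{-1}(|x|^2+d^2/L^2)^{-3/2}$. By (4), its part in $B_1$ is bounded in $L^1$, and the rest is bounded in $L^2\cap L^\infty$.

A Gaussian trial function gives $\mu\le2e\le C$. We have $(1-\Delta)\varphi\le(1+\mu)\varphi$, and the kernel of $(1-\Delta)^{-1}$ is positive and square integrable. Hence $\varphi\le C$, and then $U\le C$. The oscillator inequality $\|\Delta y\|^2\le\|(-\Delta+|x|^2)y\|^2+6\|y\|^2$ now yields

$$\|y\|_{H^2}\le C\|(h+1)y\|.\tag{10}$$

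Thus $\varphi$ is bounded in $H^2\subset C^{0,1/2}$. Together with $\|\varphi^2(\cdot+z)-\varphi^2\|_2\le C|z|$, this gives the Hölder bounds.

Finally, the set $0\le U\le C$ is weak-$*$ compact. The eigenvalues of $-\Delta+|x|^2+U$ are continuous on it, because the oscillator has compact resolvent. The lowest eigenvalue is always simple, so the gap has a positive lower bound. ∎

The next lemma says that the gap survives if the kinetic energy on a small set is given up. It plays the role of the Poincaré inequality in [6].

**Lemma 3.** *If $A\subset\mathbb R^3$ has measure at most $\kappa L^3$, with $0<\kappa\le1$, then*

$$\langle\psi,h\psi\rangle-\int_A|\nabla\psi|^2\ge cL^{-2}\|Q\psi\|^2-C\kappa^{1/6}\langle\psi,(h+L^{-2})\psi\rangle.$$

*Proof.* Use the same units as in the last proof. Split $\psi=\psi_<+\psi_>$ according to $h\le\Lambda$ and $h>\Lambda$, where $\Lambda=\kappa^{-1/6}$. Expanding $|\nabla\psi_>|^2=|\nabla\psi-\nabla\psi_<|^2$ gives

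$$\int_A|\nabla\psi|^2\le\|\nabla\psi_>\|^2+2\|\nabla\psi\|\,\|\nabla\psi_<\|_{L^2(A)}.$$

The first term is at most $\langle\psi_>,(h+\mu)\psi_>\rangle$. The Hölder and Sobolev inequalities and (10) give $\|\nabla\psi_<\|_{L^2(A)}\le C\kappa^{1/3}\Lambda\|\psi\|$. It remains to use

$$\langle\psi_<,h\psi_<\rangle\ge c\big(\|Q\psi\|^2-\|\psi_>\|^2\big),\qquad\|\psi_>\|^2\le\Lambda^{-1}\langle\psi,h\psi\rangle.\qquad∎$$

### 2.3 The Upper Bound

We use the Jastrow state $J_N\prod_i\varphi(x_i)$, where $J_n=\prod_{i<j\le n}f(x_i-x_j)$. Let $Z_n$ be the squared norm of the corresponding $n$-particle state, and put $\kappa=N\ell^3L^{-3}\le CL^{-7/5}$.

For $(x_1,\dots,x_n)\in\Omega_n$, the product $\prod_jf^2(x-x_j)$ is at most $C$. This is because $f\le1$ outside a fixed ball, which holds only a bounded number of hard cores. The product equals $1$ unless $x$ is within distance $\ell$ of some $x_j$. Consequently $Z_{n+1}=(1+O(\kappa))Z_n$ for $n<N$.

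It follows that the one-particle probability density of each of these states is at most $C\varphi^2$. A given ball of radius $\ell$ is therefore occupied with probability $O(\kappa)$. Hence, for $n\le\min\{3,N\}$, the $n$-particle probability density of the trial state is pointwise

$$(1+O(\kappa))\,J_n^2\prod_{i\le n}\varphi^2(x_i).\tag{11}$$

Write $H_N=\sum_ih_i+N\mu-\sum_iU(x_i)+V$. Since $h\varphi=0$, the expectation of $\sum_ih_i$ is $Z_N^{-1}\int|\nabla J_N|^2\prod_i\varphi^2(x_i)$. By (11), the three-body terms in this expression are at most

$$CN^3L^{-6}\Big(\int|\nabla f|\Big)^2\le CNL^{-3}.$$

Using (11) for the other terms, together with $N\||v_f|*\varphi^2\|_\infty\le CL^{-2}$, we obtain

$$E_N\le N\mu-N\int U\varphi^2+\frac{N(N-1)}2\int\varphi^2\,(v_f*\varphi^2)+CNL^{-3}.$$

Now (2), (9) and Lemma 2 imply

$$N\|(v_f-W)*\varphi^2\|_\infty\le CNL^{-3}\big(\ell^{-1}\ln^2L+(\ell/L)^{1/2}\ln L\big)\le CL^{-2-1/6}.$$

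Thus $E_N\le N\mu-\frac N2\int U\varphi^2+CNL^{-2-1/6}$, which proves (5).

### 2.4 The Lower Bound

It suffices to prove (6) for normalized symmetric $\Psi\in C_c^\infty(\Omega_N)$. Since $\mathcal N_+\le N$ and we may take $c\le1$, we can assume $\langle H_N\rangle\le Ne+NL^{-2}$. Then (3) gives

$$\Big\langle T+Y+L^{-4}\sum_i|x_i|^2\Big\rangle\le CNL^{-2}.\tag{12}$$

**Step 1: removal of close triples.** If $N\le2$, put $\Psi'=\Psi$ and go to Step 2. Otherwise define

$$S=\sum_{i<j<k}\varrho_{ijk}^{-4},\qquad\varrho_{ijk}^2=\tfrac13(r_{ij}^2+r_{jk}^2+r_{ki}^2).$$

Here $\varrho_{ijk}$ is the Euclidean norm in the six-dimensional space of relative coordinates of the triple. Hence $S$ is positive and harmonic on $\Omega_N$, and $t=\ln(L^{9/10}S)$ satisfies $-\Delta t=|\nabla t|^2$. Integration by parts and the Cauchy-Schwarz inequality give, for compactly supported Lipschitz $\psi$,

$$\int|\nabla t|^2|\psi|^2\le4\int|\nabla\psi|^2.\tag{13}$$

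The constant does not depend on $N$.

We can also bound $S$ by the repulsive tail. Let $M$ be the symmetric matrix with zero diagonal and $M_{ij}=r_{ij}^{-4/3}$. The inequality of arithmetic and geometric means gives $\varrho_{ijk}^{-4}\le M_{ij}M_{jk}M_{ki}$. Therefore

$$S\le\tfrac16\operatorname{Tr}M^3\le\tfrac16(\operatorname{Tr}M^2)^{3/2}\le\Big(\sum_{i<j}r_{ij}^{-8/3}\Big)^{3/2}\le N^{1/3}Y^{4/3},$$

where the last step is Hölder's inequality. By (12) and Markov's inequality, in the state $\Psi$,

$$\operatorname{Prob}(t>0)\le\operatorname{Prob}\big(Y>N^{-1/4}L^{-27/40}\big)\le CN^{5/4}L^{-53/40}\le CL^{-3/40}.\tag{14}$$

Put $t_1=\frac1{10}\ln L$ and $\epsilon=\frac\pi2(e^{\beta t_1}-1)^{-1}$. Define the angle

$$\theta(t)=\begin{cases}0,&t\le0,\\ \epsilon(e^{\beta t}-1),&0\le t\le t_1,\\ \pi/2,&t\ge t_1.\end{cases}$$

Since $\theta\le\frac\pi2\sin\theta$, we have

$$\theta'^2\le2\beta^2(\theta^2+\epsilon^2)\le\frac\eta4\sin^2\theta+2\beta^2\epsilon^2.$$

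Let $\Psi_1=\Psi\cos\theta(t)$ and $\Psi_2=\Psi\sin\theta(t)$. The IMS localization formula and (13) give

$$\begin{aligned}\sum_{a=1,2}\langle\Psi_a,H_N\Psi_a\rangle&=\langle\Psi,H_N\Psi\rangle+\int\theta'^2|\nabla t|^2|\Psi|^2\\&\le\langle\Psi,H_N\Psi\rangle+\eta\|\nabla\Psi_2\|^2+8\beta^2\epsilon^2\|\nabla\Psi\|^2.\end{aligned}$$

By (3), $\langle\Psi_2,H_N\Psi_2\rangle\ge\eta\|\nabla\Psi_2\|^2$, so these two terms can be dropped together. Moreover $\epsilon^2\le CL^{-\beta/5}$, and $\|\Psi_2\|^2\le CL^{-3/40}$ by (14). The state $\Psi'=\Psi_1/\|\Psi_1\|$ therefore satisfies

$$\langle H_N\rangle_{\Psi'}\le\langle H_N\rangle_\Psi+CNL^{-2-\sigma},\qquad\|\Psi'-\Psi\|\le CL^{-3/80}.\tag{15}$$

In particular, (12) holds for $\Psi'$ too.

On the support of $\Psi'$ we have $S\le L^{-4/5}=(2\ell)^{-4}$. Three points in a closed ball of radius $r$ have $\varrho^2\le3r^2$. If such a ball contains $n$ particles, then $\binom n3\le\frac9{16}(r/\ell)^4$. This has two consequences, which are trivial for $N\le2$:

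(a) No particle has two others within distance $\ell$.

(b) A ball of radius $r\ge\ell$ contains at most $C(r/\ell)^{4/3}$ particles.

From now on, expectations refer to $\Psi'$.

**Step 2: pair correlations.** Let $\xi_i=\sum_{j\ne i}(\nabla\ln f)(x_i-x_j)$. By (a), at most one term of this sum is nonzero. Hence

$$\nabla_i\cdot\xi_i+|\xi_i|^2=\sum_{j\ne i}\frac{\Delta f}f(x_i-x_j)$$

on the support of $\Psi'$. Integrating by parts, and using $\xi_i=0$ for $\delta_i>\ell$, we find

$$\begin{aligned}\langle T+V\rangle&=\sum_i\int|\nabla_i\Psi'-\xi_i\Psi'|^2+\Big\langle\sum_{i<j}\tilde v(r_{ij})\Big\rangle\\&\ge\sum_i\int_{\delta_i>\ell}|\nabla_i\Psi'|^2+\Big\langle\sum_{i<j}\tilde v(r_{ij})\Big\rangle.\end{aligned}\tag{16}$$

**Step 3: smoothing the interaction.** Put $s=L^{7/10}$. Let $\zeta$ be the convolution of the uniform probability density on $B_s$ with itself, and let $w=W*\zeta$. Then $0\le\hat w\le\hat W$ and $0\le w\le w(0)\le Cs^{-3}\ln L$. We shall replace $\tilde v$ by $w$.

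Define $W_\ell=W$ outside $B_\ell$. Inside $B_\ell$, let $W_\ell$ be $\tilde v$ plus the constant that makes $\int_{B_\ell}(W_\ell-W)=0$. By (2) and (9),

$$|\tilde v-W_\ell|\le C\ell^{-1}(\ln L)^2\,r^{-3}\qquad(r>1).$$

By (12), replacing $\tilde v$ by $W_\ell$ in (16) costs at most $CNL^{-2-1/6}$.

Next let $q(r)=\int_{B_r}(W_\ell-w)$. We claim that

$$|q(r)|\le C\ln L\,\min\{r/\ell,\,1,\,s/r\}.\tag{17}$$

For $r\le\ell$ this follows from $|W_\ell|+w\le C\ell^{-3}\ln L$. For $r\ge\ell$ we have $q(r)=\int W\,(1_{B_r}-1_{B_r}*\zeta)$. Its modulus is at most the integral of $W$ over $\{||x|-r|\le2s\}$, and (17) follows.

The vector field $F(x)=q(|x|)\,x/(4\pi|x|^3)$ has divergence $W_\ell-w$. With $F_i=\sum_{j\ne i}F(x_i-x_j)$, integration by parts gives

$$\Big|\Big\langle\sum_{i<j}(W_\ell-w)(r_{ij})\Big\rangle\Big|=\Big|\operatorname{Re}\sum_i\int\overline{\Psi'}\,F_i\cdot\nabla_i\Psi'\Big|\le\langle T\rangle^{1/2}\Big\langle\sum_i|F_i|^2\Big\rangle^{1/2}.$$

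By the Cauchy-Schwarz inequality,

$$|F_i|^2\le\Big(\sum_{j\ne i}r_{ij}^{-3}\Big)\Big(\sum_{j\ne i}\frac{q(r_{ij})^2}{r_{ij}}\Big).$$

We split the last sum into dyadic shells. By (a), (b) and (17), it is at most

$$C\ln^2L\sum_{r=\ell,2\ell,4\ell,\dots}\frac{(r/\ell)^{4/3}}r\min\{1,s^2/r^2\}\le Cs^{1/3}\ell^{-4/3}\ln^2L\le CL^{-1/30}\ln^2L.$$

Using (12) once more, we conclude that

$$\Big\langle\sum_{i<j}\tilde v(r_{ij})\Big\rangle\ge\Big\langle\sum_{i<j}w(r_{ij})\Big\rangle-CNL^{-2-1/60}\ln L.\tag{18}$$

**Step 4: reduction to one particle.** Since $\hat w\ge0$, the signed measure $\sum_i\delta_{x_i}-N\varphi^2$ has nonnegative $w$-energy. Together with $\hat w\le\hat W$, this gives Onsager's inequality

$$\sum_{i<j}w(r_{ij})\ge\sum_i(U*\zeta)(x_i)-\frac N2\int U\varphi^2-\frac N2w(0).$$

Here $w(0)\le CL^{-2-1/10}\ln L$, and $\|U*\zeta-U\|_\infty\le CL^{-2-3/20}$ by Lemma 2. Combining this with (16) and (18), we obtain

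$$\langle H_N\rangle\ge Ne+\sum_i\Big(\langle h_i\rangle-\int_{\delta_i\le\ell}|\nabla_i\Psi'|^2\Big)-CNL^{-2-\sigma}.$$

For fixed positions of the other particles, the set $\{x_i:\delta_i\le\ell\}$ has measure at most $CN\ell^3\le CL^{-7/5}L^3$. By Lemma 3 and (12), the sum over $i$ is at least $cL^{-2}\langle\mathcal N_+\rangle-CNL^{-2-7/30}$. Finally, (15) transfers the inequality from $\Psi'$ to $\Psi$, since $\|\mathcal N_+\|\le N$. This proves (6) and Theorem 1. ∎

### 2.5 Relation to the GP Theory

Let $e_{\rm GP}(g)$ and $\phi_g>0$ be the minimum and the normalized minimizer of

$$\mathcal E_g[\psi]=\int\big(|\nabla\psi|^2+|x|^2|\psi|^2+g|\psi|^4\big).$$

With Euler's constant $\gamma_E$, put

$$g=\frac{2\pi C_3N}L\ln\frac{2L}d,\qquad D[\psi]=-2\pi C_3\int(\ln|p|+\gamma_E)\,\big|\widehat{|\psi|^2}(p)\big|^2\,\frac{dp}{(2\pi)^3}.$$

**Corollary.** *Under the assumptions of Theorem 1,*

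$$\frac{L^2E_N}N=e_{\rm GP}(g)+\frac NL\,D[\phi_g]+O\Big(\frac{N^2}{L^2}+L^{-\sigma}\Big).\tag{19}$$

*Proof.* Let $\phi(x)=L^{3/2}\varphi(Lx)$. The proof of Lemma 2 also applies to $\phi_g$. Thus both functions are bounded in $H^2$, and $h_g=-\Delta+|x|^2+2g\phi_g^2$ has a uniform gap above its lowest eigenvalue $\mu_g$.

We have $K_0(z)=\ln(2/z)-\gamma_E+O(z)$ for all $z>0$. On $\phi$ and $\phi_g$, the rescaled functional $L^2\mathcal E$ therefore equals $\mathcal E_g+(N/L)D+O(L^{-1})$. Testing with $\phi_g$ gives the upper bound on $L^2e$ required for (19). For the lower bound we use

$$\mathcal E_g[\phi]-e_{\rm GP}(g)=\langle\phi,(h_g-\mu_g)\phi\rangle+g\int(\phi^2-\phi_g^2)^2\ge c\|\phi-\phi_g\|^2.$$

Since $\phi^2+\phi_g^2$ is bounded in $L^1\cap H^1$, the Cauchy-Schwarz inequality gives $|D[\phi]-D[\phi_g]|\le C\|\phi-\phi_g\|$. Minimizing over $\|\phi-\phi_g\|$ and applying Theorem 1 proves (19). ∎

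Thus the GP theory holds to leading order with the trap-dependent scattering length $\frac12C_3\ln(2L/d)$. Its first correction is nonlocal and of relative size $1/\ln L$.

## 3 Ground State Stability

We now take $v=C_3r^{-3}-C_6r^{-6}$ with $C_6\ge0$. For $C_3>0$, we define the critical curve by

$$C_6^*(C_3)=\sup\{C_6:\ T+V\ge0\text{ for all }N\}.$$

**Proposition.** *The function $C_6^*$ is concave and nondecreasing, and*

$$C_3+\min\Big\{7C_3,\frac1{145}\Big\}\le C_6^*(C_3)\le\inf_{\tau>0}\Big[C_3(1+\tau)^3+\frac{2\pi^2(1+\tau)^6}{\tau^2}\Big].\tag{20}$$

*In particular, $C_6^*/C_3\to1$ as $C_3\to\infty$.*

*Proof.* The operator $T+V$ is affine in $(C_3,C_6)$, increasing in $C_3$ and decreasing in $C_6$. Its nonnegativity for all $N$ defines a closed convex set. This proves the first assertion.

For the lower bound, let $C_6=C_3+\lambda$ with $0\le\lambda\le7C_3$. Then $v\ge-\lambda$, and $v\ge0$ for $r\ge2$. By comparing volumes, a particle has at most $124$ others within distance $2$. Hence $V\ge-62\lambda\,\#\{i:\delta_i<2\}$.

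Following Dyson [16], we use $|y(\rho)|^2\le\int_1^\rho|y'|^2r^2dr$, which holds if $y(1)=0$. We integrate this against $\frac37\rho^2d\rho$ over $1<\rho<2$, along the rays of the Voronoi cells of the other particles. The result is $T\ge\frac37\,\#\{i:\delta_i<2\}$. Since $62/145<3/7$, the lower bound follows.

For the upper bound, take $N=2$ and the reduced radial function $\sin(\pi(r-1)/\tau)$ on $[1,1+\tau]$. Its energy is negative if $C_6$ exceeds the bracket in (20). The choice $\tau=C_3^{-1/3}$ gives the last assertion. ∎

Let $n_0$ be the condensate fraction of a ground state of $H_N$, that is, $1/N$ times the largest eigenvalue of its one-body density matrix. Let $E_n^0$ be the infimum of the spectrum of $T+V$ for $n$ particles.

**Theorem 2.**

(i) *If $C_3>0$ and $C_6<C_6^*(C_3)$, then Theorem 1 and (19) hold with $\eta=1-C_6/C_6^*$. In particular, $n_0\ge1-CL^{-\sigma}$ in the regime (4).*

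(ii) *If $C_3>0$ and $C_6>C_6^*(C_3)$, then as $N\to\infty$ with $L\ge N$,*

$$\frac{E_N}N\to e_*:=\inf_n\frac{E_n^0}n\in(-\infty,0),\qquad n_0\to0.$$

(iii) *If $C_3<0$, then for every $C_6\geq0$, as $N\to\infty$ with $L\ge N$,*

$$\frac{E_N}{N\ln N}\to-\frac{2\sqrt2\,\pi}3\,|C_3|,\qquad n_0\to0.$$

For large $L$, (4) implies $L\ge N$. All three statements therefore apply along any sequence in the regime (4) with $N\to\infty$.

*Proof of (i).* The operator $T+V$ is the sum of $\eta(T+C_3Y)$ and $1-\eta$ times the nonnegative operator with $C_6=C_6^*$. Thus (3) holds.

For the other two cases, put $b=N^{1/12}$, and let $P$ be the probability that $\delta_1>2b$ in the ground state. We first find the energy and show that $P\to0$.

*The energy in case (ii).* We have $e_*<0$ by the definition of $C_6^*$. Also $e_*>-\infty$, because the hard core gives $\sum_{j\ne i}r_{ij}^{-6}\le C$.

Given $\varepsilon>0$, choose $n$ and a compactly supported $n$-particle state with energy at most $n(e_*+\varepsilon)$. Place $\lfloor N/n\rfloor$ copies of it, and the remaining single particles, on a cubic lattice of spacing $N^{1/6}$, within distance $CN^{1/2}$ of the origin. Per particle, the interaction between different sites is $O(N^{-1/2}\ln N)$ and the trap energy is $O(NL^{-4})$. Hence $\limsup E_N/N\le e_*$.

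For the converse, let $\vartheta_i=\frac\pi2\min\{1,(\delta_i/b-1)_+\}$. For $I\subset\{1,\dots,N\}$ set

$$\chi_I=\prod_{i\in I}\sin\vartheta_i\prod_{i\notin I}\cos\vartheta_i.$$

Then $\sum_I\chi_I^2=1$ and $\sum_I|\nabla\chi_I|^2=\sum_i|\nabla\vartheta_i|^2\le CNb^{-2}$. Where $\chi_I\ne0$, each particle in $I$ is farther than $b$ from all others, so its interactions are nonnegative for large $N$. The remaining particles have energy at least $(N-|I|)e_*$. The IMS formula gives

$$E_N/N\ge e_*+|e_*|P-Cb^{-2}.$$

Therefore $E_N/N\to e_*$ and $P\to0$.

*The energy in case (iii).* By Hales's theorem [18], a packing of balls of unit diameter has number density at most $\sqrt2$. Periodic repetition shows that a cube of side $a$ holds at most $\sqrt2(a+1)^3$ centers. Let $n_i(r)$ be the number of other particles within distance $r$ of $x_i$, and put $\nu=4\sqrt2\pi/3$. Covering the ball by cubes of side $\sqrt r$, we get $n_i(r)\le(\nu+\varepsilon)r^3$ for $r\ge r_\varepsilon$, uniformly in the configuration. Since also $n_i(r)\le N$,

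$$\sum_{j\ne i}r_{ij}^{-3}=3\int_{\delta_i}^\infty\frac{n_i(r)}{r^4}\,dr\le3(\nu+\varepsilon)\ln_+\frac{N^{1/3}}{\delta_i}+C_\varepsilon.$$

We have $\delta_i\geq1$ always, and $\delta_i>N^{1/12}$ with probability at least $P$. It follows that

$$E_N\ge-\tfrac12|C_3|(\nu+\varepsilon)\big(1-\tfrac14P\big)N\ln N-C_\varepsilon N.\tag{21}$$

For the upper bound, take the $N$ sites closest to the origin of a face-centered cubic lattice with nearest-neighbor distance $1+2\varepsilon$. Put one particle in the Dirichlet ground state of the ball of radius $\varepsilon$ about each site. The kinetic and trap energies are at most $C_\varepsilon N$. For all but $o(N)$ of these sites, every lattice site within distance $N^{1/3}/\ln N$ is occupied. For such a site,

$$\sum_{j\ne i}r_{ij}^{-3}\ge\big(\nu(1+2\varepsilon)^{-3}-o(1)\big)\ln N.$$

Letting $N\to\infty$ and then $\varepsilon\to0$, and comparing with (21), we obtain the stated limit and $P\to0$.

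*The condensate fraction in cases (ii) and (iii).* The center of mass separates in a harmonic trap. In any ground state $\Psi$ it is independent of the relative coordinates and has a Gaussian density bounded by $(N/\pi L^2)^{3/2}$. The same bound therefore holds for the probability density of each $x_j$.

For a normalized orbital $\psi$, the occupied fraction is

$$\int\Big|\int\overline{\psi(x_1)}\,\Psi(x_1,X)\,dx_1\Big|^2dX,\qquad X=(x_2,\dots,x_N).$$

We split the inner integral into $\delta_1>2b$ and $\delta_1\le2b$, and apply the Cauchy-Schwarz inequality to each part. This gives

$$\begin{aligned}n_0&\le2P+2\sup_x\operatorname{Prob}\big(|x_j-x|\le2b\text{ for some }j\ge2\big)\\&\le2P+CN^{5/2}b^3L^{-3}\le2P+CN^{-1/4}.\end{aligned}$$

Hence $n_0\to0$, and Theorem 2 is proved. ∎

We can now compare with the Gaussian calculation of [4], where $C_6$ enters the energy in first order. In the exact condensed phase, the core and the van der Waals force act only through $d$, up to the error in Theorem 1. By (19) they first appear at relative order $1/\ln L$. This gives a precise form to the observation in [4] that the $r^{-3}$ term dominates.

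The exact phase boundary does not depend on the trap. For a core of diameter $R$, (20) shows that $C_3/C_6\ge R^{-3}$ is sufficient for the condensed phase, and that this ratio is asymptotically sharp for large $C_3$.

For $C_3<0$, the stable solutions found in [4] are local minima of the Gaussian energy. By Theorem 2(iii) they do not describe the true ground state for large $N$, however small the fixed value of $|C_3|$ is.

## 4 Conclusions

We have derived the ground state phase diagram of the trapped gas with a hard core and the interaction $C_3r^{-3}-C_6r^{-6}$ from the many-body Hamiltonian. Below the critical curve the gas is completely condensed and is described by a Hartree functional containing one renormalized length. Theorem 1 uses only (2) and (3), so further dispersion terms and exchange forces can be included as long as (3) holds. Above the curve the atoms bind. For $C_3<0$ the leading energy is that of a close-packed cluster.

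We have not treated the line $C_3=0$ or the critical curve itself, and the curve is bounded by (20) rather than computed in closed form. The statement $n_0\to0$ concerns the usual one-body density matrix. Its proof uses the spread of the center of mass, and it does not exclude coherence inside a bound cluster or condensation of molecules. Finally, our results concern true ground states. They leave open the existence of metastable condensates, which is the relevant question for alkali potentials with bound states.
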